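# The Milnor–Thom and Smith–Thom bounds are sharp up to subexponential factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Milnor's bound $d(2d-1)^{n-1}$ on the total Betti number of an algebraic subset of $\mathbb R^n$ defined in degree $d$ has the correct exponential growth rate for every $d\ge 2$. For quadrics it is sharp up to a polynomial factor. More generally, for every multidegree we construct a real complete intersection of dimension $m$ in $\mathbb P^n$ which attains the Smith–Thom bound up to a factor $n^{O(\sqrt m)}$, independently of the degrees. The construction patchworks the critical points of a linear function in arbitrary codimension, and then gathers many of them near one level. It also shows that, in every multidegree, all the hyperplanes of a Lefschetz pencil that are tangent to a complete intersection can be real.

## 1. Introduction

Two classical inequalities limit the homology of a real algebraic variety. Write $b(Y)$ for the sum of the Betti numbers of a space $Y$ over $\mathbb Z_2$. The Smith–Thom inequality states that $b(\mathbb RX)\le b(\mathbb CX)$. The Oleinik–Petrovsky–Thom–Milnor inequality [OP49, Tho65, Mil64], in the form of [Mil64, Theorem 2], states that
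$$b(V)\le d(2d-1)^{n-1}\tag{1.1}$$
whenever $V\subset\mathbb R^n$ is defined by any number of equations of degree at most $d$. Deciding how close real varieties can come to these bounds is one of the main purposes of Viro's patchworking method [Vir84] and of its extensions to higher codimension [Stu94, Bih02, RRS23].

The answer is known asymptotically when $n$ is fixed and the degrees tend to infinity [IV07, Ber06]. Much less is known when the degrees are fixed and the dimension and codimension grow. The standard example for (1.1) is a grid of $d^n$ points. To our knowledge, the base $2d-1$ was not known to be optimal for any $d\ge2$. Our first result is that it always is.

**Theorem 1.1.** *Let $B(n,d)$ be the largest total Betti number of an algebraic subset of $\mathbb R^n$ defined by polynomials of degree at most $d$. There is an absolute constant $C$ such that, for all $n,d\ge2$,*
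$$n^{-C\sqrt n}\;\le\;\frac{B(n,d)}{d(2d-1)^{n-1}}\;\le\;1 .$$
*In particular, $\lim_{n\to\infty}B(n,d)^{1/n}=2d-1$. If $d=2$ or $d\ge n+2$, the factor $n^{-C\sqrt n}$ can be replaced by $n^{-C}$.*

For instance, real quadrics in $n$ variables can cut out a set with total Betti number $3^n/n^{O(1)}$. The examples are complete intersections, and the same construction works in every multidegree.

**Theorem 1.2.** *There is an absolute constant $C$ with the following property. Let $c,m\ge1$, let $n=m+c$, and let $d_1,\dots,d_c\ge2$. Set*
$$\vartheta=\min\{\sqrt m,\;1+c^*\},\qquad c^*=\#\{i: 3\le d_i\le n+1\}.$$
*Then there is a non-singular real complete intersection $X\subset\mathbb P^n$ of multidegree $(d_1,\dots,d_c)$ such that*
$$b(\mathbb RX)\ \ge\ n^{-C\vartheta}\; b(\mathbb CX).$$

The loss is therefore always subexponential in $n$, whatever the degrees. It is polynomial in $n$ in bounded dimension, in bounded codimension, and for intersections of any number of quadrics. The lower bounds in both theorems hold over every coefficient field.

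We do not prove that maximal complete intersections, those with $b(\mathbb RX)=b(\mathbb CX)$, exist in every multidegree. For critical points, however, we obtain an exact statement.

**Theorem 1.3.** *In every multidegree and every dimension $m\ge1$, there are a non-singular real complete intersection and a real Lefschetz pencil of hyperplane sections on it, all of whose critical points are real.*

Here is an outline of the proof. We degenerate the equations so that, near the relevant vertices of the tropical limit, the $i$-th equation involves only the variables $x_{a_{i-1}},\dots,x_{a_i}$, for some sequence $0=a_0<\dots<a_c=n$. There the variety is a product of hypersurfaces, and
$$\frac{x_n}{x_0}=\prod_i\frac{x_{a_i}}{x_{a_{i-1}}}.$$
A single function of degree one thus couples all the factors, and its critical points are products of critical points on the factors. This leads to Theorem 1.3.

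Real critical points need not produce homology, since they can cancel in the Morse complex. We therefore control the range of the critical values, and also how far the function rises and falls around each critical point. By the pigeonhole principle, many critical points then have values too close to each other to cancel. One further equation turns each of these into a pair of cycles with intersection number $\pm1$.

We now discuss earlier work. Maximal plane curves are due to Harnack [Har76], and maximal surfaces in $\mathbb P^3$ to Viro [Vir79]. Itenberg and Viro constructed asymptotically maximal hypersurfaces [IV07]. They have also announced maximal hypersurfaces in all degrees and dimensions, see [Dem23, Dem26], which is stronger than Theorem 1.2 when $c=1$. Bertrand constructed asymptotically maximal complete intersections of large degrees in a fixed toric variety [Ber06]. For intersections of a fixed number of quadrics, see [DIK08, Ler12].

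Rau, Renaudineau and Shaw describe the real part of a variety near a non-singular tropical limit in any codimension, and bound its Betti numbers from above [RRS23]. Pasquereau found obstructions to maximality for T-manifolds of high codimension [Pas26]. As in [RRS23], most of our local models are linear spaces. We only need compact pieces of them, so we do not require the whole tropical limit to be non-singular.

Three ingredients of the proof have earlier sources. Locating critical points of Viro polynomials by simplices goes back to Shustin [Shu96] and to Itenberg and Shustin [IS03]. The simplices of Section 5.3 adapt the decomposition into floors and joins of [IV07]. Using sums of Chebyshev polynomials to place many critical points on one level is Chmutov's idea, see [Chm92].

## 2. Saddles and dual pairs

### 2.1. Complex Betti numbers

For $\mathbf d=(d_1,\dots,d_c)$, set
$$\mu_m(\mathbf d)=\sum_{\substack{k_1+\dots+k_c=m+c\\ k_i\ge1}}\ \prod_{i=1}^c d_i(d_i-1)^{k_i-1}.\tag{2.1}$$
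If all $c$ degrees equal $d$, then $\mu_{n-c}=\binom{n-1}{c-1}d^c(d-1)^{n-c}$. Hence
$$\sum_{c=1}^n\mu_{n-c}(d,\dots,d)=d(2d-1)^{n-1}.\tag{2.2}$$

**Lemma 2.1.** *Let $X$ be a non-singular complete intersection of multidegree $\mathbf d$ and dimension $m\ge1$. A Lefschetz pencil of hyperplane sections of $X$ has $\mu_m(\mathbf d)$ critical points, and $b(\mathbb CX)\le m+1+\mu_m(\mathbf d)$.*

*Proof.* Let $\chi_j$ be the Euler characteristic of a non-singular $j$-dimensional complete intersection of multidegree $\mathbf d$, and put $\chi_{-1}=0$. Hirzebruch's formula [Hir66, §22] gives
$$\sum_{j\ge0}\chi_jz^j=\frac1{(1-z)^2}\prod_i\frac{d_i}{1+(d_i-1)z}.$$
Thus $\mu_m=(-1)^m(\chi_m-2\chi_{m-1}+\chi_{m-2})$, which is the number of critical points of a Lefschetz pencil.

By the Lefschetz theorem, $\chi_j=j+1+(-1)^jp_j$ with $p_j\ge0$, and $b(\mathbb CX)=m+1+p_m$. Finally, $\mu_m=p_m+2p_{m-1}+p_{m-2}\ge p_m$. ∎

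### 2.2. Dual pairs

The *regular locus* of a system of equations is the set of real solutions at which their differentials are linearly independent. We repeatedly use the following consequence of the implicit function theorem. When the equations are slightly perturbed, a neighbourhood of any compact subset of the regular locus embeds as an open subset of the new regular locus, by a map that is $C^\infty$-close to the inclusion.

A *dual pair* in a manifold consists of a compact oriented submanifold $\Sigma$ and a compact co-oriented submanifold $\Sigma^*$. Both are without boundary, their dimensions are complementary, and their intersection number is $\pm1$.

**Lemma 2.2.** *Let $g_1,\dots,g_c$ be polynomials on $\mathbb R^n$ with $\deg g_i\le d_i$. Suppose that their regular locus contains $M$ mutually disjoint dual pairs. Then there is a non-singular real complete intersection $X\subset\mathbb P^n$ of multidegree $\mathbf d$ such that $\mathbb RX$ and $\mathbb RX\cap\mathbb R^n$ both have total Betti number at least $M$ over every field.*

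*Proof.* Homogenise $g_i$ to degree $d_i$ and make a small generic real perturbation. The resulting variety $X$ is non-singular, and the dual pairs persist in $\mathbb RX\cap\mathbb R^n$. In either of the two manifolds, each $\Sigma$ defines an integral homology class and each $\Sigma^*$ an integral cohomology class. The matrix of their pairings is diagonal with entries $\pm1$. ∎

### 2.3. Saddles

Let $Z$ be a manifold. A *box* in $Z$ is a subset which, in some chart with values in $\mathbb R^p\times\mathbb R^q$, has the form $A\times B$. Here $A$ and $B$ are compact convex sets containing $0$ in their interiors. We allow $p=0$ or $q=0$, in which case the corresponding factor is a point with empty boundary.

**Definition 2.3.** Let $f\colon Z\to\mathbb R$ be smooth. A box $A\times B$ is a *saddle* of $f$ of *level* $v$, *depth* $\delta>0$ and *error* $\varepsilon\ge0$ if
$$\begin{aligned}
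f&\le v+\varepsilon\ \text{ on }A\times0, &\qquad f&\le v-\delta+\varepsilon\ \text{ on }\partial A\times 0,\\
f&\ge v-\varepsilon\ \text{ on }0\times B, & f&\ge v+\delta-\varepsilon\ \text{ on }0\times\partial B.
\end{aligned}$$
The error is $0$ unless it is mentioned.

A saddle of depth $\delta$ is also a saddle of any smaller depth. A product of saddles of depth $\delta$ for $f_1$ and $f_2$ is a saddle of depth $\delta$ for $f_1(z_1)+f_2(z_2)$, and the levels and errors add.

The next lemma uses one more variable to turn a saddle into a dual pair. We say that two compact intervals *overlap* if each has exactly one endpoint in the interior of the other.

**Lemma 2.4.** *Let $Q=A\times B\subset Z$ be a saddle of $f$ of level $v$, depth $\delta$ and error $\varepsilon$. Let $\varepsilon<\rho\le\delta/4$, let $I^+,I^-$ be overlapping intervals, and put $J=I^+\cup I^-$. Suppose that $F$ is smooth near $Q\times J\subset Z\times\mathbb R$ and satisfies*
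$$|F-f|\le\delta/2\ \text{ on }Q\times J,\qquad F\le f-2\rho\ \text{ on }Q\times\partial I^+,\qquad F\ge f+2\rho\ \text{ on }Q\times\partial I^-.$$
*Then, for almost every $\tau$ with $|\tau-v|\le\rho$, the regular locus of $F=\tau$ contains a dual pair lying in $Q\times J$.*

*Proof.* Put $D^+=A\times0\times I^+$ and $D^-=0\times B\times I^-$. The hypotheses give $F<v-\rho$ on $\partial D^+$ and $F>v+\rho$ on $\partial D^-$. The intersection $D^+\cap D^-$ is the segment $\gamma=0\times0\times(I^+\cap I^-)$, which has one endpoint on $\partial D^+$ and the other on $\partial D^-$.

By Sard's theorem, almost every $\tau$ is a regular value of the restrictions of $F$ to the interiors of $D^+$, $D^-$ and $\gamma$. For such a $\tau$, the sets
$$\Sigma=D^+\cap\{F=\tau\},\qquad \Sigma^*=D^-\cap\{F=\tau\}$$
are closed manifolds of dimensions $p$ and $q$ in the regular locus of $F=\tau$. Orient $\Sigma$ as the boundary of $D^+\cap\{F\ge\tau\}$. Co-orient $\Sigma^*$ by the projection to $\mathbb R^p$.

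The two manifolds meet transversally at the points of $\gamma$ where $F=\tau$. Up to a common sign, each point counts with the sign of the derivative of $F$ along $\gamma$. Since $F-\tau$ has opposite signs at the two ends of $\gamma$, the sum is $\pm1$. ∎

## 3. The local cases

For integers $a\le b$, write $[a,b]=\{a,\dots,b\}$, and let $\mathbf e_a,\dots,\mathbf e_b$ be the standard basis of $\mathbb Z^{[a,b]}$. For $a<b$, put
$$k=b-a,\qquad \mathbf T_{ab}=(\mathbb R^*)^{[a,b]}/\mathbb R^*,\qquad f_{ab}=\log|x_b/x_a|.$$

### 3.1. Linear spaces

Let $\sigma\subset\mathbb N^{[a,b]}$ be a set of $k+1$ exponents of the same degree $d\ge1$. We call $\sigma$ a *unimodular simplex* if the differences of its elements generate the lattice of integer vectors with coordinate sum zero. Then $\sigma$ is a basis of $\mathbb R^{[a,b]}$. We say that $\sigma$ is *transverse* to a vector if all the coordinates of that vector in this basis are non-zero.

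**Lemma 3.1.** *Let $\sigma$ be a unimodular simplex transverse to $\mathbf e_b-\mathbf e_a=\sum_{\alpha\in\sigma}\lambda_\alpha\alpha$, and put $\Lambda=\frac12\sum|\lambda_\alpha|$. On the hypersurface $\sum_{\alpha\in\sigma}x^\alpha=0$ of $\mathbf T_{ab}$, the function $f_{ab}$ has a saddle of depth $1$ and of level $v$ with $|v|\le k\Lambda$. Its centre is a non-degenerate critical point.*

*Proof.* By unimodularity, the monomials $m_\alpha=x^\alpha$ are homogeneous coordinates on $\mathbf T_{ab}$. The hypersurface is the hyperplane $\sum m_\alpha=0$. Moreover $f_{ab}=\sum\lambda_\alpha\log|m_\alpha|$, and $\sum\lambda_\alpha=0$.

Consider the chamber where each $m_\alpha$ has the sign of $\lambda_\alpha$, and normalise the sum of the positive $m_\alpha$ to be $1$. The chamber is then a product $\Delta_+\times\Delta_-$ of two open simplices. On it,
$$f_{ab}=f_+-f_-,\qquad f_\pm=\sum_{\pm\lambda_\alpha>0}|\lambda_\alpha|\log|m_\alpha|.$$
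The function $f_\pm$ on $\Delta_\pm$ has negative definite Hessian and tends to $-\infty$ at the boundary. Its maximum is attained at $|m_\alpha|=|\lambda_\alpha|/\Lambda$, and lies between $-\Lambda\log(k+1)$ and $0$. Take
$$A=\{f_+\ge\max f_+-1\},\qquad B=\{f_-\ge\max f_--1\},$$
centred at the two maxima. ∎

### 3.2. Chebyshev hypersurfaces

Let $T_e$ be the Chebyshev polynomial, so that $T_e(\cos\theta)=\cos e\theta$.

**Lemma 3.2.** *Let $N\ge3$, $1\le k\le N$ and $e\ge2$. There are at least $(1-2/N)e$ smooth functions $u_s(S)$, defined for real $|S|\le k$ and with disjoint images in $(-1,1)$, such that*
$$2k\,T_e(u_s(S))=S,\qquad \frac1{3N^2e}\le|u_s'|\le\frac1e .$$
*For each of them, the function $u_s\big(\sum_{j=1}^{k-1}T_e(y_j)\big)$ on $(-1,1)^{k-1}$ has $(e-1)^{k-1}$ disjoint saddles of depth $1/(6N^2e)$.*

*Proof.* For $1\le s\le e$, define $u_s(S)=\cos\theta$, where $\cos e\theta=S/2k$ and $(s-\frac23)\pi\le e\theta\le(s-\frac13)\pi$. Then
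$$|u_s'|=\frac{\sin\theta}{2ke\,|\sin e\theta|},\qquad \frac{\sqrt3}2\le|\sin e\theta|\le1 .$$
Discard the first and the last $\lfloor e/N\rfloor$ values of $s$. For the others, the distance from $\theta$ to $\{0,\pi\}$ is at least $(\lfloor e/N\rfloor+\frac13)\pi/e\ge\pi/(3N)$. So $\sin\theta\ge2/(3N)$, which gives the bounds on $u_s'$.

Around each of the $e-1$ critical points of $T_e$, take the interval on which $|T_e|\ge\frac12$. These intervals are disjoint. In a product of $k-1$ of them, let $A$ be the product of the factors on which $\operatorname{sign}(u_s')\,T_e$ has a maximum, and let $B$ be the product of the others. Moving a coordinate from the critical point to an endpoint changes $T_e$ by $\frac12$. This gives the stated depth. ∎

## 4. Patchworking saddles in higher codimension

### 4.1. Systems of saddles

A *Viro polynomial* is a homogeneous polynomial $G$ in $x_0,\dots,x_r$ with coefficients in $\mathbb R[t,t^{-1}]$. Let $G_{ab}$ be obtained from $G$ by setting $x_j=0$ for $j\notin[a,b]$.

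Suppose that $G_{ab}\ne0$, and let $w\in\mathbb Z^{[a,b]}$. We write $\operatorname{in}_wG_{ab}$ for the coefficient of the lowest power of $t$ in $G_{ab}(t^{w_a}x_a,\dots,t^{w_b}x_b)$. It does not change when a constant is added to all entries of $w$.

**Definition 4.1.** A *system* for $G$ on $[a,b]$ is a finite set of pairs $(w,Q)$ such that

1. $w\in\mathbb Z^{[a,b]}$ and $w_a=0$;
2. $Q$ is a saddle of $f_{ab}$ in the regular locus of $\operatorname{in}_wG_{ab}=0$ in $\mathbf T_{ab}$;
3. saddles with the same $w$ are disjoint.

The system has *depth* $\delta$ if all its saddles do. It is *bounded by* $H$ if all the numbers $w_b$ and all the levels have absolute value at most $H$.

A *path* is a sequence of integers $\mathbf a=(0=a_0<a_1<\dots<a_c=r)$. Its $i$-th *interval* is $[a_{i-1},a_i]$, of length $k_i=a_i-a_{i-1}$.

### 4.2. The staircase degeneration

**Proposition 4.2.** *Let $G_1,\dots,G_c$ be Viro polynomials in $x_0,\dots,x_r$ of degrees $d_1,\dots,d_c$, and let $\mathcal A$ be a set of paths. Suppose that, whenever $[a,b]$ is the $i$-th interval of a path in $\mathcal A$, we are given a system $\mathcal S_i[a,b]$ for $G_i$. Suppose that all these systems have depth $\delta_0\le1$ and are bounded by an integer $H\ge1$. Put*
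$$M=\sum_{\mathbf a\in\mathcal A}\ \prod_{i=1}^c\big|\mathcal S_i[a_{i-1},a_i]\big|.$$
*Then, for every $\varepsilon>0$, there are polynomials $g_1,\dots,g_c$ on $\mathbb R^r$ with $\deg g_i\le d_i$, and a linear function $\ell$, with the following property. On the regular locus of $g_1=\dots=g_c=0$, the function $\ell$ has at least*
$$\frac{M}{18\,r^4H^2}$$
*disjoint saddles of depth $\delta_0/2$ and error $\varepsilon$, with levels between $1$ and $3$.*

*Proof.* For a large integer $R$, define $g_i$ by substituting $t^{-Rij}x_j$ for $x_j$ in $G_i$. We work in the chart $x_0=1$, with $t>0$ small.

*Step 1: the initial varieties.* A *choice* consists of a path $\mathbf a\in\mathcal A$ and an element $(w^i,Q_i)\in\mathcal S_i[a_{i-1},a_i]$ for each $i$. There are $M$ choices. Given one, define $\omega\in\mathbb Z^{[0,r]}$ by $\omega_0=0$ and
$$\omega_j-\omega_{j-1}=Ri+w^i_j-w^i_{j-1}\qquad(a_{i-1}<j\le a_i).$$
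Substitute $x_j=t^{\omega_j}\xi_j$. In the $i$-th equation, the variable $\xi_j$ then carries the exponent $\omega_j-Rij$.

On the $i$-th interval, this exponent equals $w^i_j+\gamma_i$, with $\gamma_i$ independent of $j$. Each step away from this interval, to the left or to the right, increases the exponent by at least $R-O(1)$, where $O(1)$ does not depend on $R$. We fix $R$ so large that, for every choice, the monomials involving a variable outside the $i$-th interval do not contribute to the lowest power of $t$ in $g_i$. After division by that power,
$$g_i\longrightarrow \operatorname{in}_{w^i}(G_i)_{a_{i-1}a_i}(\xi)\qquad(t\to0).$$

The ratios $\xi_j/\xi_{a_{i-1}}$, for $a_{i-1}<j\le a_i$, identify $\mathbf T_{0r}$ with $\prod_i\mathbf T_{a_{i-1}a_i}$. The limiting equations therefore define a product of hypersurfaces. Its regular locus contains $Q=\prod_i Q_i$, which is a saddle of depth $\delta_0$ for
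$$\log|\xi_r/\xi_0|=\sum_if_{a_{i-1}a_i}.$$
The level $v$ of $Q$ satisfies $|v|\le rH$.

*Step 2: the nearby fibre.* For small $t$, each box $Q$ persists as a box $Q_t$ in the regular locus of $g_1=\dots=g_c=0$. These $M$ boxes are disjoint. Indeed, $|x_j|$ is comparable to $t^{\omega_j}$ on $Q_t$, which separates choices with different $\omega$. For large $R$, the vector $\omega$ determines the path and all the $w^i$. Distinct choices with the same $\omega$ are then separated by condition (3) of Definition 4.1.

*Step 3: selecting a level.* We have
$$\omega_r=R\sum_iik_i+\sum_iw^i_{a_i}.$$
The first sum takes at most $r^2$ values, and the second at most $3rH$. The integer $\lfloor v\rfloor$ takes at most $3rH$ values, and $\xi_r$ has one of two signs on $Q$. Hence at least $M/(18r^4H^2)$ choices share the same value $h$ of $\omega_r$, the same value $v_0$ of $\lfloor v\rfloor$, and the same sign.

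With this sign, put $\ell=\pm t^{-h}\exp(-v_0)\,x_r$. On each selected box, $\ell$ converges uniformly to $\exp(-v_0)\,|\xi_r|$ as $t\to0$. For this limit function, $Q$ is a saddle with level between $1$ and $3$, and with depth at least $1-\exp(-\delta_0)\ge\delta_0/2$. It remains to take $t$ small enough. ∎

## 5. Viro polynomials with many saddles

Throughout this section $N\ge3$ is an integer, the indices of the variables are at most $N$, and $k=b-a$. In view of (2.1), we want systems with about $d(d-1)^{k-1}$ elements for a polynomial of degree $d$. The difficulty is that one polynomial must serve on many intervals.

### 5.1. A single interval, and large degrees

**Lemma 5.1.**

1. *Given $d\ge2$ and one interval $[a,b]$, there is a Viro polynomial of degree $d$ with a system on $[a,b]$ of at least $(1-2/N)\,d(d-1)^{k-1}$ elements.*
2. *Given $d>N$, there is a Viro polynomial of degree $d$ which has, on every interval, a system of at least $(1-2/N)^{k+1}d(d-1)^{k-1}$ elements.*

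*All these systems have depth $1/(18N^2d)$ and are bounded by $2$.*

*Proof.* Put $y_j=x_{a+j}/x_a-2$ for $1\le j<k$, put $u=x_b/x_a-2$, and set
$$P^e_{ab}=x_a^e\Big(\sum_{j=1}^{k-1}T_e(y_j)-2k\,T_e(u)\Big).$$
This is a homogeneous polynomial of degree $e$. Its regular locus in $\mathbf T_{ab}$ contains the disjoint graphs $u=u_s(\sum_j T_e(y_j))$ of Lemma 3.2. On these graphs $f_{ab}=\log(2+u)$, whose derivative in $u$ is at least $\frac13$.

We obtain at least $(1-2/N)\,e(e-1)^{k-1}$ disjoint saddles of depth $1/(18N^2e)$, with levels between $0$ and $\log3$. For (1), take $G=P^d_{ab}$ and $w=0$.

For (2), take
$$G=\sum_{a<b}t^{a-b}\,x_ax_b\,P^{d-2}_{ab}.$$
Then $\operatorname{in}_0G_{ab}=x_ax_bP^{d-2}_{ab}$. The count follows because $(d-2)/d$ and $(d-3)/(d-1)$ are both at least $1-2/N$. ∎

For fixed $d$, lowering the degree by two would cost an exponential factor. The next two constructions lose no saddles at all.

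### 5.2. Quadrics

**Lemma 5.2.** *On every interval, the Viro polynomial $G=\sum_{i\le j}t^{(i+j)^2}x_ix_j$ has a system of two elements, of depth $1$ and bounded by $4N^2$.*

*Proof.* Let $s\in\{a+b-1,a+b\}$, and put $w_j=-(2s+1)(j-a)$. Then $|w_b|\le4N^2$, and $\operatorname{in}_wG_{ab}$ is the sum of the monomials $x_ix_j$ with $a\le i\le j\le b$ and $i+j\in\{s,s+1\}$.

Suppose that $s=a+b$. List the indices as $(j_0,j_1,\dots,j_k)=(a,b,a+1,b-1,\dots)$. The monomials are
$$x_{j_0}x_{j_1},\ x_{j_1}x_{j_2},\ \dots,\ x_{j_{k-1}}x_{j_k},\ x_{j_k}^2 .$$
The differences of consecutive exponents are, up to sign and order, the $k$ vectors $\mathbf e_j-\mathbf e_{j+1}$. So the exponents form a unimodular simplex.

In this basis, the coordinates of $\mathbf e_b-\mathbf e_a$ alternate in sign and have absolute values $1,2,\dots,2,1$. Lemma 3.1 therefore applies with $\Lambda=k$. The case $s=a+b-1$ is the mirror image of this one. ∎

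### 5.3. Small degrees

**Proposition 5.3.** *Let $2\le d\le N$ and $1\le K\le N$. There is a Viro polynomial of degree $d$ in $x_0,\dots,x_K$ which has, on every interval $[a,b]\subset[0,K]$, a system of exactly $d(d-1)^{k-1}$ elements, of depth $1$ and bounded by $N^{15K}$. All its saddles are given by Lemma 3.1.*

We first define sets $\mathcal T_e[a,b]$ of simplices of degree $e$, for $0\le e\le d$. The only element of $\mathcal T_e[a,a]$ is $\{e\,\mathbf e_a\}$. For $a<b$, the elements of $\mathcal T_e[a,b]$ are the sets
$$\sigma=(\pi+j\,\mathbf e_b)\cup(\pi'+(j+1)\mathbf e_b),\tag{5.1}$$
where
$$0\le j<e,\qquad a\le s<b,\qquad \pi\in\mathcal T_{e-j}[s,b-1],\qquad \pi'\in\mathcal T_{e-j-1}[a,s].$$
In particular, $\mathcal T_0[a,b]$ is empty for $a<b$. The set $\sigma$ determines $j$, $s$, $\pi$ and $\pi'$.

By induction, $\sigma$ has $k+1$ elements and is unimodular. Indeed, the differences within $\pi$ and within $\pi'$ generate all integer vectors of sum zero supported on $[a,b-1]$. A difference between the two parts of (5.1) has last coordinate $\pm1$.

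**Lemma 5.4.** *Let $a<b$, $e\ge1$ and $x,y>0$. Exactly $e(e-1)^{k-1}$ simplices of $\mathcal T_e[a,b]$ are transverse to $x\mathbf e_a-y\mathbf e_b$. Exactly $(e-1)^k$ are transverse to $x\mathbf e_a$.*

*Proof.* We prove both statements together by induction on $k$, allowing $y\ge0$. Let $\sigma$ be as in (5.1), and put $g=e-j$. Expand $x\mathbf e_a-y\mathbf e_b$ in the basis $\sigma$. Let $\kappa$ and $\kappa'$ be the sums of the coefficients on the two parts. Comparing the last coordinate, and the sum of the other coordinates, gives
$$j\kappa+(j+1)\kappa'=-y,\qquad g\kappa+(g-1)\kappa'=x .$$
Hence
$$\kappa=\frac{(j+1)x+(g-1)y}{e}>0,\qquad \kappa'=-\frac{jx+gy}{e}.$$

Now forget the last coordinate. The two parts of the expansion become vectors $q$ and $q'$, supported on $[s,b-1]$ and $[a,s]$ respectively, with $q+q'=x\mathbf e_a$. It follows that
$$q=g\kappa\,\mathbf e_s,\qquad q'=x\mathbf e_a-g\kappa\,\mathbf e_s .$$
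So $\sigma$ is transverse precisely when $\pi$ is transverse to $\mathbf e_s$ and one of the following holds:

- $s>a$, and $\pi'$ is transverse to $q'$;
- $s=a$, and $\kappa'\neq0$.

In the first case, $q'$ has the form covered by the first statement of the lemma. In the second case, $\kappa'$ vanishes only when $j=y=0$.

Denote the two numbers to be computed by $U_k(e)$ and $V_k(e)$. Set $U_0=V_0=1$, and $U_k(0)=0$ for $k\ge1$. We have shown that
$$U_k(e)=\sum_{g=1}^e\sum_{i=0}^{k-1}U_i(g-1)\,V_{k-1-i}(g),\qquad V_k(e)=U_k(e)-V_{k-1}(e).$$
The claimed values satisfy the second recurrence. Their generating functions are
$$\sum_kU_k(e)z^k=\frac{1+z}{1-(e-1)z},\qquad \sum_kV_k(e)z^k=\frac1{1-(e-1)z}.$$
They satisfy the first recurrence because the following sum telescopes:
$$\sum_{g=1}^e\frac{z(1+z)}{(1-(g-2)z)(1-(g-1)z)}=\frac{1+z}{1-(e-1)z}-1 .\qquad ∎$$

Next we realise all these simplices by a single lifting function, with control on the weights. Put $L=8N^4$ and
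$$\nu(\alpha)=\sum_{b=1}^K\Big(L^{2b}\alpha_b^2+L^{2b-1}\alpha_b\sum_{i<b}i\,\alpha_i\Big),\qquad \alpha\in\mathbb N^{[0,K]}.$$

**Lemma 5.5.** *For every $\sigma\in\mathcal T_e[a,b]$ there is $w\in\mathbb Z^{[a,b]}$, with $|w_i|\le2NL^{2b}$ for all $i$, such that $\sigma$ is the set of minimisers of $\nu(\alpha)+\langle w,\alpha\rangle$ among the $\alpha\in\mathbb N^{[a,b]}$ of degree $e$.*

*Proof.* We use induction on $b-a$, taking $w=0$ when $a=b$. Let $\sigma$ be as in (5.1), and put $E=L^{2b-1}$.

Take the weights given by induction for $\pi'$ and $\pi$, and subtract constants so that both vanish at the index $s$. Together they form a vector $u\in\mathbb Z^{[a,b-1]}$ with $|u_i|\le4NL^{2b-2}$. For $\alpha'$ of degree at most $N$ supported on $[a,b-1]$, we have $0\le\nu(\alpha')\le2N^2L^{2b-2}$. Therefore
$$|u_i|+\nu(\alpha')<E.\tag{5.2}$$
For $a\le i<b$, set
$$w_i=u_i+E\max(s-i,0)-Eji .$$

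Call the set $\{\alpha_b=l\}$ the $l$-th floor. On it, write $\alpha=\alpha'+l\,\mathbf e_b$. The function to be minimised is
$$LE\,l^2+w_bl+\Phi_l(\alpha'),\qquad \Phi_l(\alpha')=\nu(\alpha')+\sum_{i}\big(u_i+E\max(s-i,0)+E(l-j)i\big)\alpha'_i .$$

On the floor $j$, moving a unit of $\alpha'$ from an index $i<s$ to $s$ strictly decreases $\Phi_j$, by (5.2). The minimisers of $\Phi_j$ are therefore supported on $[s,b-1]$, and they form $\pi$.

On the floor $j+1$, the coefficient of $\alpha_i'$ is $u_i+Es+E\max(i-s,0)$. The same argument shows that the minimisers of $\Phi_{j+1}$ form $\pi'$.

Let $\phi_l$ be the minimum of $\Phi_l$. It is an integer. The coefficients in $\Phi_l$ have absolute value at most $(1+N+N^2)E\le2N^2E$, so $|\phi_l|\le3N^3E$. Set
$$w_b=-(2j+1)LE+\phi_j-\phi_{j+1}.$$
The minimum on the floor $l$ then exceeds the minimum on the floor $j$ by
$$LE\,(l-j)(l-j-1)+(\phi_j-\phi_{j+1})(l-j)+\phi_l-\phi_j .$$
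This vanishes for $l=j$ and $l=j+1$. For every other $l$ it is at least $16N^4E-6N^3(N+1)E>0$. So the set of minimisers is $\sigma$.

Finally, $|w_b|\le(2N-1)LE+6N^3E\le2NL^{2b}$, and $|w_i|\le2N^2E\le 2NL^{2b}$ for $i<b$. ∎

*Proof of Proposition 5.3.* Take $G=\sum_{|\alpha|=d}t^{\nu(\alpha)}x^\alpha$. By Lemma 5.4, there are $d(d-1)^{k-1}$ simplices $\sigma\in\mathcal T_d[a,b]$ transverse to $\mathbf e_b-\mathbf e_a$. By Lemma 5.5, each has a weight $w$ with $\operatorname{in}_wG_{ab}=\sum_{\alpha\in\sigma}x^\alpha$.

Normalise these weights by $w_a=0$. They are then pairwise distinct, and $|w_b|\le4NL^{2K}\le N^{15K}$.

Lemma 3.1 gives one saddle of depth $1$ for each $\sigma$. Cramer's rule and Hadamard's inequality give $|\lambda_\alpha|\le2d^k$. So the level has absolute value at most $k(k+1)d^k\le N^{15K}$. ∎

## 6. Proofs of the main theorems

### 6.1. Totally real pencils

*Proof of Theorem 1.3.* Linear equations can be discarded. So assume that all $d_i\ge2$, and put $n=m+c$. Let $G_i$ be given by Proposition 5.3, with $K=n$ and $N$ sufficiently large.

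Apply Steps 1 and 2 of the proof of Proposition 4.2 to the set of all paths, with $r=n$. By (2.1), this gives $\mu_m(\mathbf d)$ disjoint boxes. By Lemma 3.1, the centre of each limiting box is a non-degenerate critical point of $\xi_n/\xi_0$.

These real critical points persist for small $t$, and then under a small generic real perturbation of the equations and of the pencil spanned by $x_0$ and $x_n$. We obtain a Lefschetz pencil on a non-singular complete intersection with $\mu_m(\mathbf d)$ real critical points. By Lemma 2.1, it has no others. ∎

### 6.2. Selecting the paths

From now on we use the notation of Theorem 1.2. We order the degrees so that $D=d_c$ is the largest, and put
$$N=n+1,\qquad \delta=\frac1{36N^2D}.$$
All implied constants are absolute. Since $n\ge2$, constant factors can be absorbed into powers of $N$, and powers of $N$ into powers of $n$.

**Proposition 6.1.** *Let $1\le c'\le c$ and $0\le m'\le m$. Put $r=c'+m'$ and $\mathbf d'=(d_1,\dots,d_{c'})$. For every $\varepsilon>0$, there are polynomials $g_1,\dots,g_{c'}$ on $\mathbb R^r$ with $\deg g_i\le d_i$, and a linear function $\ell$, such that $\ell$ has at least*
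$$N^{-O(\vartheta)}\mu_{m'}(\mathbf d')$$
*disjoint saddles on their regular locus. These saddles have depth $\delta$, error $\varepsilon$, and levels between $1$ and $3$.*

*Proof.* Give a path $0=a_0<\dots<a_{c'}=r$ the weight $\prod_id_i(d_i-1)^{k_i-1}$. The total weight of all paths is $\mu_{m'}(\mathbf d')$. We divide the paths into types, and let $\mathcal A$ be the set of paths of a type with the largest total weight.

*Case $\vartheta=1+c^*$.* The type of a path records its $i$-th interval for each $i$ with $3\le d_i\le N$. There are at most $N^{2c^*}$ types. For these indices, choose $G_i$ by Lemma 5.1(1). For the other indices, choose $G_i$ by Lemma 5.1(2) or Lemma 5.2.

*Case $\vartheta=\sqrt m$.* Put $K=\lceil\sqrt m\,\rceil$ and $s_i=a_i-i$, so that $0=s_0\le\dots\le s_{c'}=m'$. For each positive multiple $lK\le m'$, there is a unique $i$ with $s_{i-1}<lK\le s_i$. The type records the triple $(i,a_{i-1},a_i)$ for each such multiple. There are at most $N^{3\sqrt m}$ types.

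If the index $i$ is recorded, its interval is the same for all paths in $\mathcal A$. We then choose $G_i$ by Lemma 5.1(1).

If $i$ is not recorded, let $l$ be the number of multiples whose recorded index is less than $i$. This number depends only on the type, and $lK\le s_{i-1}\le s_i<(l+1)K$. So the $i$-th interval of every path in $\mathcal A$ lies in the fixed window
$$[\,i-1+lK,\ i-1+(l+1)K\,].$$
If $d_i\le N$, choose $G_i$ by Proposition 5.3 in the variables of this window, setting to zero any variables of index greater than $r$. If $d_i>N$, choose $G_i$ by Lemma 5.1(2).

In both cases, $\mathcal A$ has total weight at least $N^{-O(\vartheta)}\mu_{m'}(\mathbf d')$. All the systems have depth $2\delta$ and are bounded by $N^{O(\vartheta)}$. For each path in $\mathcal A$, the product of their cardinalities is at least the weight of the path times
$$(1-2/N)^{r+c'}\ge(1-2/N)^{2N}\ge3^{-6}.$$
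Proposition 4.2 now gives the statement. ∎

### 6.3. The last equation

**Theorem 6.2.** *There is a non-singular real complete intersection $X\subset\mathbb P^n$ of multidegree $\mathbf d$ such that $\mathbb RX$ and $\mathbb RX\cap\mathbb R^n$ both have total Betti number at least $N^{-O(\vartheta)}\mu_m(\mathbf d)$ over every field.*

*Proof.* We first fix the overlapping intervals needed in Lemma 2.4. For $e\ge3$ and $1\le l\le e-1$, let
$$I_l=\{\cos\theta:\ |e\theta-l\pi|\le2\pi/3\}.$$
At both ends of $I_l$, the polynomial $T_e$ equals $(-1)^{l+1}/2$. For $0\le i<\lfloor e/3\rfloor$, the intervals $I_{3i+1}$ and $I_{3i+2}$ overlap, and the unions of different such pairs are disjoint. We call these the *standard pairs* of $T_e$.

*Case $D\ge3$.* Put $\mathbf d'=(d_1,\dots,d_{c-1})$. By (2.1),
$$\mu_m(\mathbf d)=\sum_{m'=0}^m\mu_{m'}(\mathbf d')\,D(D-1)^{m-m'}.$$
Choose $m'$ giving the largest term, and put $k=m-m'+1$. Set
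$$\eta=\frac{D\delta}2=\frac1{72N^2},\qquad \rho=\frac{\eta}{12N^2D}.$$
Note that $\rho\le\delta/4$.

Apply Proposition 6.1 with $c'=c-1$ and $\varepsilon<\rho$. We obtain equations on $\mathbb R^{n-k}$ with regular locus $V$, a function $\ell$, and $M\ge N^{-O(\vartheta)}\mu_{m'}(\mathbf d')$ saddles. If $c=1$, then $m'=0$, and we take instead $V$ to be a point, with $\ell=1$ and $M=1$.

Add $k$ variables $y_1,\dots,y_{k-1},z$, and the equation of degree $D$
$$\sum_{j=1}^{k-1}T_D(y_j)+\eta\,T_D(z)=2k\,T_D\big(\tau-\ell(x)\big).\tag{6.1}$$
The constant $\tau$ will be chosen below. For each branch $u_s$ of Lemma 3.2, with $e=D$, define on $V\times(-1,1)^k$
$$f_s=\ell(x)+u_s\Big(\sum_jT_D(y_j)\Big),\qquad F_s=\ell(x)+u_s\Big(\sum_jT_D(y_j)+\eta\,T_D(z)\Big).$$
The sets $\{F_s=\tau\}$ are disjoint, because the $u_s$ have disjoint images. Since $T_D'$ does not vanish on these images, (6.1) agrees near $\{F_s=\tau\}$ with the equation $F_s=\tau$, up to a non-vanishing factor.

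Regard $f_s$ as a function of $(x,y)$. Products of the saddles of $\ell$ with those of Lemma 3.2 are saddles of $f_s$ of depth $\delta$ and error $\varepsilon$, with levels between $0$ and $4$. There are at least $D/3$ branches, so we have at least
$$\tfrac13\,MD(D-1)^{k-1}$$
such saddles in total. Cover the possible levels by at most $5/\rho$ intervals of length $\rho$. One of them, say $W$, contains the levels of a proportion at least $\rho/5$ of the saddles.

We check the hypotheses of Lemma 2.4 for each of these saddles and each standard pair of $T_D$. By the upper bound on $|u_s'|$,
$$|F_s-f_s|\le\eta/D=\delta/2 .$$
Where $T_D(z)=\pm\frac12$, the difference $F_s-f_s$ has the sign of $\pm u_s'$. By the lower bound on $|u_s'|$, its absolute value is at least $\eta/(6N^2D)=2\rho$. So the hypotheses hold once the two intervals of the pair are labelled $I^+$ and $I^-$ in the appropriate order.

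For a generic $\tau\in W$, we obtain one dual pair for each selected saddle and each standard pair. These dual pairs are mutually disjoint, and they lie in the regular locus of the full system of $c$ equations. Since $\lfloor D/3\rfloor\ge D/5$ and $D\rho=1/(864N^4)$, their number is at least
$$\tfrac13\,MD(D-1)^{k-1}\cdot\frac\rho5\cdot\frac D5\ \ge\ N^{-O(1)}MD(D-1)^{m-m'}\ \ge\ N^{-O(\vartheta)}\mu_m(\mathbf d).$$
Lemma 2.2 completes this case.

*Case $D=2$ and $c\ge3$.* Put $\rho=\delta/8$. Apply Proposition 6.1 with $c'=c-2$, $m'=m$ and $\varepsilon<\rho$, and let $V$ be the resulting regular locus. Since $\mu_m(\mathbf d)=2^c\binom{m+c-1}{m}$, we have $\mu_m(\mathbf d)\le2n^2\mu_m(\mathbf d')$.

Add two variables $y,z$ and the two quadrics
$$y=T_2(z),\qquad \ell(x)+\tfrac\delta2\,T_2(y)=\tau .$$
Eliminating $y$ identifies their solutions over $V$ with a level set of $F=\ell+\frac\delta2T_4(z)$ on $V\times\mathbb R$.

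Some interval $W$ of length $\rho$ contains the levels of a proportion $N^{-O(1)}$ of the saddles. For a generic $\tau\in W$, Lemma 2.4 applies to each of them, with the standard pair of $T_4$. We conclude again by Lemma 2.2.

*Case $D=2$ and $c\le2$.* Here $\mu_m(\mathbf d)\le4n$. So any non-singular real complete intersection with a point in $\mathbb R^n$ satisfies the statement. ∎

*Proof of Theorem 1.2.* By Lemma 2.1, $b(\mathbb CX)\le m+1+\mu_m(\mathbf d)\le N\mu_m(\mathbf d)$. Now apply Theorem 6.2. ∎

*Proof of Theorem 1.1.* The upper bound is (1.1). By (2.2), there is a $c$ with
$$\mu_{n-c}(d,\dots,d)\ge\frac1n\,d(2d-1)^{n-1}.$$
If $c=n$, the left-hand side is $d^n$, and we take a grid of $d^n$ points. If $c<n$, we take the affine variety $\mathbb RX\cap\mathbb R^n$ of Theorem 6.2. In all cases $\vartheta\le\sqrt n$. If $d=2$ or $d\ge n+2$, then $c^*=0$ and $\vartheta=1$. ∎
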